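\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathscr M}
\newcommand{\Y}{\mathscr Y}
\newcommand{\e}{\varepsilon}
\newcommand{\var}{\mathrm{var}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Small subsets of planar Earthmover are far from $L_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct quasi-polynomially many subsets of the grid
$\{0,\ldots,n\}^2$ whose Earthmover metric requires distortion
$\Omega(\log n)$ in $L_1$, which is the largest possible order. We also
show that $N$ subsets of the plane can require distortion
$(\log N)^{1/2-o(1)}$. Earlier results gave $\Omega(\log\log N)$.
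\end{abstract}

\section{Introduction}

Let $X$ be a finite subset of the Euclidean plane, and write
$\mathscr P_X$ for the probability measures on $X$. The transportation
cost, or Earthmover, metric on $\mathscr P_X$ is
$$
\tau(\mu,\nu)=\min_\pi\sum_{x,y\in X}\|x-y\|_2\,\pi(x,y),
$$
where $\pi$ ranges over the couplings of $\mu$ and $\nu$. We identify a
nonempty set $A\subseteq X$ with the uniform measure on it. If
$|A|=|B|$, then $\tau(A,B)$ is the average length of an edge in a minimum
weight matching between $A$ and $B$. This metric is used to compare
images~\cite{RTG}, and a standard way to search a collection of images is
to map it into $L_1$ first~\cite{Cha,IT}. For
$\Y\subseteq\mathscr P_X$, the unavoidable loss in such a map is the
distortion $c_1(\Y)$. It is the infimum of those $L$ for which some
$F:\Y\to L_1$ satisfies
$$
\tau(\mu,\nu)\le\|F(\mu)-F(\nu)\|_1\le L\,\tau(\mu,\nu)
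\qquad(\mu,\nu\in\Y).
$$

For $X=\{0,\ldots,n\}^2$, Charikar~\cite{Cha} and Indyk and
Thaper~\cite{IT} obtained $c_1(\mathscr P_X)=O(\log n)$. Naor and
Schechtman~\cite{NS}, building on work of Kislyakov~\cite{Kis}, proved
that $c_1(\mathscr P_X)=\Omega(\sqrt{\log n})$. Gartland and
Ostrovskii~\cite{GO} recently raised this to the optimal
$\Omega(\log n)$. The optimal order is also known for the Hamming
cube~\cite{KN} and for grids of every dimension~\cite{GORY}.

The planar lower bounds concern embeddings of all of $\mathscr P_X$. A
collection of images is finite, and an embedding may be tailored to it,
so one wants to know how many measures it takes to force a large
distortion. Here the known bounds were much weaker. Naor and Schechtman
found families of $N$ sets with distortion
$\Omega(\sqrt{\log\log\log N})$. Giladi, Naor and Schechtman~\cite{GNS}
improved this to $\Omega(\sqrt{\log\log N})$, and their argument combined
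with~\cite{GO} gives $\Omega(\log\log N)$. All of these families come from
nets in the unit ball of a normed space of dimension about $n^2$. They
therefore have $\exp(\Omega(n^2))$ members, and their distortion is
$O(\log\log N)$. The general upper bound is Bourgain's
$O(\log N)$~\cite{Bou}.

Our first result shows that quasi-polynomially many sets already force
the full distortion.

\begin{theorem}\label{thm:main}
For every sufficiently large $n$ there is a family $\Y$ of subsets of
$\{0,\ldots,n\}^2$, all of the same cardinality, such that
$$
|\Y|\le\exp\big((\log n)^6\big)\qquad\text{and}\qquad
c_1(\Y)=\Omega(\log n).
$$
\end{theorem}

This contains the planar lower bounds of~\cite{NS,GO}. By Bourgain's
theorem, the exponent $6$ cannot be replaced by a number smaller than
$1$. A second construction gives up a factor of $\log\log n$ and uses far
fewer sets.

\begin{theorem}[Dependence on the number of sets]\label{thm:N}
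For all sufficiently large $n$ and $N$ there is a family $\Y$ of at most
$N$ subsets of $\{0,\ldots,n\}^2$, all of the same cardinality, such that
$$
c_1(\Y)=\Omega\left(\min\left\{
\frac{\sqrt{\log N}}{(\log\log N)^{3/2}},\
\frac{\log n}{\log\log n}\right\}\right).
$$
\end{theorem}

Taking $n=N$ gives distortion $(\log N)^{1/2-o(1)}$, an exponential
improvement on $\log\log N$. We do not know whether the exponent $1/2$ is
optimal.

Both families are built along a rooted tree. Each vertex carries a space
of measures of dimension $(\log n)^{O(1)}$. A member of the family encodes
a sum of vectors of geometrically decreasing size, one from each of the
spaces along a branch. We differentiate an embedding separately at every
vertex. The resulting linear maps need not agree. However, a vector shared
by a vertex and its child is stretched at least as much at the child, up
to a small error. We choose the spaces so that the average stretch must
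grow in every generation.

Accumulating stretch through a recursive construction is a familiar
method; see~\cite{NR,JLM} for uniformly convex targets. For $L_1$, the
idea of controlling cuts by their failure to be monotone is due to Lee and
Raghavendra~\cite{LR} and Cheeger and Kleiner~\cite{CK}. Lee and
Sidiropoulos~\cite{LS} applied it to recursive two-dimensional complexes.
From~\cite{JMS,GNS} we take the device of viewing the derivative at a
random point as one linear map into $L_1$. Lemma~\ref{lem:cuts} below is a
variant of the Sobolev inequality of~\cite{GO}, and uses their reduction
to sets bounded by a single curve. Our oscillating densities are related
to the laminates used to disprove $L_1$ estimates in~\cite{CFM}.

\section{Preliminaries and notation}

We write $A\lesssim B$ if $A\le CB$ for a universal constant $C$. The
symbol $\E_j$ denotes the uniform average over a finite index $j$. The
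total variation norm of a signed measure is $\|\cdot\|_\var$. Throughout,
$\beta(t)=\max\{1-|t|,0\}$. The integer translates of $\beta$ sum to $1$.

Let $\M$ be the space of finite signed Borel measures on $[0,1]^2$ of
total mass zero, with the norm
$$
\|\mu\|_\tau=\sup\Big\{\int f\,d\mu:\ f\text{ is $1$-Lipschitz}\Big\}.
$$
By Kantorovich duality~\cite[Theorem 1.14]{Vil}, this is the least cost of
transporting $\mu^+$ to $\mu^-$, and $\tau(\mu,\nu)=\|\mu-\nu\|_\tau$ for
probability measures. If $V$ is a Lipschitz vector field on $\R^2$
supported in $[0,1]^2$, let $[V]\in\M$ be the measure with density
$-\operatorname{div}V$. Thus
$$
\int f\,d[V]=\int\langle V,\nabla f\rangle,\qquad
\|[V]\|_\tau\le\int\|V\|_2 .
$$
A {\em weight} is a nonnegative Lipschitz function on $\R^2$ supported in
$[0,1]^2$. Both constructions start from the weight
$\rho_\emptyset(x)=4\beta(2x_1-1)\beta(2x_2-1)$, which has integral $1$.
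We write $e_1,e_2$ for the coordinate vectors, and
$\nabla^\perp=(\partial_2,-\partial_1)$.

\begin{lemma}[Rapid oscillation]\label{lem:osc}
Let $\rho$ be a weight.
\begin{enumerate}
\item[(i)] Suppose that a bounded measurable function $g$ has the same
average $\bar g$ over all translates of a rectangle of diameter $r$. Then
$\big|\int\rho g-\bar g\int\rho\big|\le r\|g\|_\infty\|\nabla\rho\|_1$.
\item[(ii)] If $\psi$ is bounded and Lipschitz, then
$\|[\rho\nabla^\perp\psi]\|_\tau\le\|\psi\|_\infty\|\nabla\rho\|_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h$ be uniform in a translate of the rectangle containing $0$. Then
$\bar g\int\rho=\E\int\rho(x-h)g(x)\,dx$, and
$\|\rho-\rho(\cdot-h)\|_1\le r\|\nabla\rho\|_1$. This proves (i). The field
$\nabla^\perp(\rho\psi)$ is divergence free, so
$[\rho\nabla^\perp\psi]=-[\psi\nabla^\perp\rho]$. This proves (ii).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

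We start with a reduction to linear maps, which serves both theorems. Let
$K\ge1$ and $2\le D\le M$ be integers. Consider a rooted tree with all
leaves at depth $K$. Write $|w|$ for the depth of a vertex $w$, and
$v\preceq w$ if $v$ is on the path from the root to $w$, endpoints
included. Suppose that each vertex carries a weight $\rho_w$ with
\begin{equation}\label{eq:tree}
\int\rho_w\le2,\qquad\|\nabla\rho_w\|_1\le M^{5K}.
\end{equation}
Let $S_w$ consist of the measures $[\rho_ve_1]$ and $[\rho_ve_2]$, where
$v$ is $w$ or a child of $w$. Assume that every vertex has at most
$D/2-1$ children, so that $|S_w|\le D$. Let $U_w\subseteq\M$ be the span
of $S_w$. For $u\in U_w$, let $|u|_w$ be the least $\ell_1$ norm of the
coefficients in an expansion of $u$ in terms of $S_w$. Note that
$\|u\|_\tau\le2|u|_w$.

\begin{lemma}[Reduction to a tree of linear maps]\label{lem:linear}
There is a family $\Y$ of subsets of a grid $\{0,\ldots,n\}^2$, all of the
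same cardinality, with
$$
\log n\lesssim K\log M,\qquad\log|\Y|\lesssim KD\log M,
$$
and with the following property. Put $L=2c_1(\Y)$. If $L\le M$, then there
are linear maps $T_w:U_w\to L_1$ such that
\begin{equation}\label{eq:bilip}
\|u\|_\tau-\frac{|u|_w}M\le\|T_wu\|_1\le L\|u\|_\tau+\frac{|u|_w}M
\qquad(u\in U_w),
\end{equation}
and, for every child $w'$ of $w$,
\begin{equation}\label{eq:mono}
\|T_{w'}u\|_1\ge\|T_wu\|_1-\frac{|u|_w+|u|_{w'}}M
\qquad(u\in U_w\cap U_{w'}).
\end{equation}
\end{lemma}

\begin{proof}
Put $\eta=M^{-C}$, where $C$ is a large universal integer, and let
$r_w=\eta^{3|w|}$. For each vertex $w$ consider the sums
\begin{equation}\label{eq:sums}
\sum_{v\preceq w}r_v\sum_{u\in S_v}c_{v,u}\,u,\qquad|c_{v,u}|\le2 .
\end{equation}
Let $\mathscr X$ be the set of all such sums whose coefficients lie in
$\eta^7\Z$. Then $\log|\mathscr X|\lesssim KD\log M$.

\medskip\noindent{\em Passing to sets.}
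Let $q=\eta^{-10K}$. A measure in $\mathscr X$ has total variation at most
$4DM^{5K}$. Move its mass to nearest points of $\frac1q\{0,\ldots,q\}^2$.
Then round the masses away from the origin to multiples of $q^{-3}$, and
adjust the mass at the origin to keep the total zero. The change in
$\|\cdot\|_\tau$ is at most $(4DM^{5K}+6)/q\le\eta^{3K+4}$, and the new
masses have absolute value at most $q$. Let $\Y_0\subseteq\M$ be the set
of measures obtained in this way. Let $\Y$ consist of the sets
$$
A_\mu=\big\{8q^4z+(i,0):\ z\in\{0,\ldots,q\}^2,\ i\in\Z,\
0\le i<q^4+q^3\mu(\{z/q\})\big\},\qquad\mu\in\Y_0 .
$$
Each has $q^4(q+1)^2$ points and lies in $\{0,\ldots,10q^5\}^2$.

The function $\mathbf 1_{A_\mu}-\mathbf 1_{A_\nu}$ does not change sign on
the cluster of points indexed by a given $z$, and its sum there is
$q^3(\mu-\nu)(\{z/q\})$. A transportation of its positive part to its
negative part therefore moves mass only between distinct clusters. The
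distance between points of the clusters $z\ne z'$ is between $6q^4$ and
$10q^4$ times $\|z-z'\|_2$. Hence $\mu\mapsto A_\mu$ has distortion at
most $5/3$. It follows that there is a noncontracting $L$-Lipschitz map
$F:\Y_0\to L_1$.

\medskip\noindent{\em Definition of $T_w$.}
Let $Z$ be the finite-dimensional span of $\Y_0$ and all the $S_w$. Extend
$F$ to $Z$ by composing it with a Borel nearest point map onto $\Y_0$.
Call $x\in Z$ {\em $w$-close} if its distance to $\Y_0$ is at most
$5D\eta^4r_w$. For $w$-close points $x,x'$,
\begin{equation}\label{eq:coarse}
\|x-x'\|_\tau-10D\eta^4r_w\le\|F(x)-F(x')\|_1
\le L\big(\|x-x'\|_\tau+10D\eta^4r_w\big).
\end{equation}
A sum~\eqref{eq:sums} is $w$-close as soon as its coefficients with
$|v|\le|w|-2$ lie in $\eta^7\Z$. Indeed, rounding the other coefficients
moves it by at most $2D\eta^7(r_w+\eta^{-3}r_w)$. If $w'$ is a child of
$w$, then $w'$-close points are also $w$-close. Below, $F$ is evaluated
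only at sums of this kind.

Let $\xi_v=\sum_{u\in S_v}c_{v,u}u$, where all the coefficients are
independent and uniform in $[-1,1]$. Let $X_w$ be the random point
$\sum_{v\preceq w}r_v\xi_v$, with the coefficients for $|v|\le|w|-2$
rounded to $\eta^7\Z$. By translating one coefficient at a time, we see
that
\begin{equation}\label{eq:shift}
\big\|\mathrm{law}(r\xi_w+u)-\mathrm{law}(r\xi_w)\big\|_\var
\le\frac{|u|_w}r\qquad(u\in U_w,\ r>0).
\end{equation}
Let $\kappa_w$ be the law of $\eta^2r_w\xi_w$, a measure on $Z$.
By~\eqref{eq:shift}, for $u\in U_w$ the distributional derivative
$\partial_u\kappa_w$ is a signed measure of norm at most
$|u|_w/(\eta^2r_w)$. It has mass zero, is supported in $\supp\kappa_w$,
and is linear in $u$. Define
$$
G_{w,u}(x)=\int F(x-y)\,d(\partial_u\kappa_w)(y),\qquad
T_wu=G_{w,u}(X_w).
$$
We regard the $L_1$-valued random variable $T_wu$ as an element of the
$L_1$ space of the product measure. Thus
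$\|T_wu\|_1=\E\|G_{w,u}(X_w)\|_1$.

Assume from now on that $|u|_w\le1$. If $x-y$ and $x'-y$ are $w$-close for
all $y\in\supp\kappa_w$, then~\eqref{eq:coarse} gives
\begin{equation}\label{eq:crude}
\|G_{w,u}(x)\|_1\lesssim DL,\qquad
\|G_{w,u}(x)-G_{w,u}(x')\|_1\lesssim
\frac{L(\|x-x'\|_\tau+D\eta^4r_w)}{\eta^2r_w}.
\end{equation}
For the first bound, subtract $F(x)$ from the integrand. We also have
\begin{equation}\label{eq:ftc}
\frac1t\int_0^tG_{w,u}(x+su)\,ds
=\frac{F*\kappa_w(x+tu)-F*\kappa_w(x)}t\qquad(t>0),
\end{equation}
because both sides integrate $F$ against the same signed measure.

\medskip\noindent{\em Proof of~\eqref{eq:bilip}.}
Take $x=X_w$ and $t=\eta^3r_w$ in~\eqref{eq:ftc}. By~\eqref{eq:coarse}, the
right side has norm at most $L\|u\|_\tau+10DL\eta$. By~\eqref{eq:crude},
the left side is within $O(DL\eta)$ of $G_{w,u}(X_w)$. So
$\|T_wu\|_1\le L\|u\|_\tau+O(DL\eta)$.

Next take $x=X_w$ and $t=\eta r_w$. At $x$ and at $x+tu$, the functions
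$F*\kappa_w$ and $F$ differ by $O(DL\eta^2r_w)$. Hence the right side
of~\eqref{eq:ftc} has norm at least $\|u\|_\tau-O(DL\eta)$. For
$0\le s\le t$, the laws of $X_w+su$ and $X_w$ differ by at most $\eta$,
by~\eqref{eq:shift}. The first bound in~\eqref{eq:crude} then shows that
the left side has expected norm at most $\|T_wu\|_1+O(DL\eta)$. Since
$D,L\le M$, both inequalities in~\eqref{eq:bilip} follow if $C$ is large.

\medskip\noindent{\em Proof of~\eqref{eq:mono}.}
We may assume that $|u|_w+|u|_{w'}=1$. The identity
$(\partial_u\kappa_w)*\kappa_{w'}=\kappa_w*(\partial_u\kappa_{w'})$ gives
\begin{equation}\label{eq:swap}
\int G_{w,u}(X_{w'}-y')\,d\kappa_{w'}(y')
=\int G_{w',u}(X_{w'}-y)\,d\kappa_w(y).
\end{equation}
All the points $X_{w'}-y-y'$ involved here are $w'$-close. Moreover,
$\|X_{w'}-y'-X_w\|_\tau\lesssim D\eta^3r_w$. By~\eqref{eq:crude}, the left
side of~\eqref{eq:swap} is within $O(DL\eta)$ of $G_{w,u}(X_w)$. On the
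right side we have $|y|_w\le D\eta^2r_w$, and $X_{w'}$ contains the
independent, unrounded summand $r_w\xi_w$. So the laws of $X_{w'}-y$ and
$X_{w'}$ differ by at most $D\eta^2$, and the right side has expected norm
at most $\|T_{w'}u\|_1+O(D^2L\eta^2)$. For large $C$ the total error is at
most $1/M$.
\end{proof}

\subsection{A Sobolev inequality with a remainder}

Fix a large integer $J$, and put
$$
K=2^{5J},\qquad Q=2^{11J},\qquad M=Q^{10}.
$$
Let $E_i$ be the set of edges $e=(z,z+e_i)$ of the grid graph on
$\{0,\ldots,Q-1\}^2$. For a real function $h$ on this grid write
$\nabla_eh=h(z+e_i)-h(z)$, and
$$
\Var(h)=\sum_{e\in E_1\cup E_2}|\nabla_eh|,\qquad
\Exc(h)=\Var(h)-\sum_{i=1}^2\Big|\sum_{e\in E_i}\nabla_eh\Big| .
$$
For $1\le j\le J$, let $\mathcal D_j$ be the partition of
$[Q/4,3Q/4)^2\cap\Z^2$ into dyadic squares of side $2^j$. If
$R\in\mathcal D_j$ has left half $R^-$ and right half $R^+$, put
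$$
h_R=2^{-j}\Big(\sum_{z\in R^+}h(z)-\sum_{z\in R^-}h(z)\Big).
$$
We use the last notation for vector-valued functions too.

\begin{lemma}\label{lem:cuts}
Every $h:\{0,\ldots,Q-1\}^2\to\R$ satisfies
$$
\sum_{j=1}^J\Big(\sum_{R\in\mathcal D_j}h_R^2\Big)^{1/2}
\lesssim\Exc(h)+\frac{\Var(h)}K .
$$
\end{lemma}

\begin{proof}
The increments of $h$ sum to zero around every face, so they form a
circulation on the planar dual graph. Decompose it into simple cycles
without cancellation. Each cycle is the edge boundary of a set $A$; let
$p_A$ be its length. We obtain
$$
h=\text{constant}+\sum_Ac_A\mathbf 1_A,\qquad\Var(h)=\sum_A|c_A|p_A .
$$
Call a cycle {\em inner} if it avoids the outer face, and in that case let
$A$ be the set that it encloses. Then $|A|\le p_A^2$, and
$\sum_{e\in E_i}\nabla_e\mathbf 1_A=0$ for $i=1,2$. It follows that
$$
\Exc(h)\ge\sum_{A\text{ inner}}|c_A|p_A .
$$

The left side of the asserted inequality is a seminorm $\mathcal N(h)$
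that vanishes on constants. The coefficient $(\mathbf 1_A)_R$ is zero
unless $R$ contains a boundary edge of $A$. This happens for
$O(1+2^{-j}p_A)$ squares $R\in\mathcal D_j$, and for each of them
$|(\mathbf 1_A)_R|\le\min\{2^j,2^{-j}|A|\}$. Thus, for an inner cycle,
$$
\mathcal N(\mathbf 1_A)\lesssim\sum_{2^j\le p_A}\sqrt{2^jp_A}
+\sum_{2^j>p_A}2^{-j}p_A^2\lesssim p_A .
$$
Any other cycle reaches the boundary of the grid. So either
$\mathcal N(\mathbf 1_A)=0$, or $p_A\gtrsim Q$ and
$$
\mathcal N(\mathbf 1_A)\lesssim\sum_{j\le J}\sqrt{2^jp_A}
\lesssim p_A\sqrt{2^J/Q}=p_A/K .
$$
Multiply by $|c_A|$ and sum over $A$.
\end{proof}

\subsection{The tree of weights}

Let $\gamma(t)=\int_{t-1}^t\beta$, so that
$\gamma'(t)=\beta(t)-\beta(t-1)$. For $z\in\{0,\ldots,Q-1\}^2$, let
$g_{z,1}$ and $g_{z,2}$ be the $Q\Z^2$-periodizations of
$$
Q^2\gamma(x_1-z_1)\beta(x_2-z_2)\qquad\text{and}\qquad
Q^2\beta(x_1-z_1)\gamma(x_2-z_2).
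$$
Each $g_{z,i}$ takes values in $[0,Q^2]$, is $2Q^2$-Lipschitz, and has mean
$1$. Also $\E_zg_{z,i}\equiv1$ for $i=1,2$.

Start with $\rho_\emptyset$ at the root. A vertex $w$ of depth less than
$K$ has $2Q^2$ children $(w,z,i)$, with weights
$$
\rho_{w,z,i}(x)=\rho_w(x)\,g_{z,i}(\lambda x),\qquad
\lambda=\lambda_w=M^{2|w|+2}.
$$
The product rule and Lemma~\ref{lem:osc}(i) give, by induction,
\begin{equation}\label{eq:weights1}
\|\nabla\rho_w\|_1\le\frac{\lambda_w}M,\qquad
\Big|\int\rho_w-1\Big|\le\frac{2Q^3|w|}M\le\frac12 .
\end{equation}
So Lemma~\ref{lem:linear} applies with $D=4Q^2+2$.

Fix a vertex $w$ that is not a leaf, and put
$\omega_{z,i}=[\rho_{w,z,i}e_i]$. Think of $\omega_{z,i}$ as a label on the
edge $(z,z+e_i)$. Let $P(z)\in U_w$ be the sum of the labels along the
path that runs horizontally from $0$ to $(z_1,0)$ and then vertically to
$z$. Note that $|P(z)|_w\le2Q$.

\begin{lemma}\label{lem:P}
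For every edge $(z,z+e_i)$ of the grid,
$\|P(z+e_i)-P(z)-\omega_{z,i}\|_\tau\le Q^3/M$. Moreover, there is a
universal $j_0$ such that for $j_0\le j\le J$ and all signs $\e_R$,
$$
\Big\|\sum_{R\in\mathcal D_j}\e_RP_R\Big\|_\tau\gtrsim Q^2 .
$$
\end{lemma}

\begin{proof}
For each unit square of the grid, with lower left corner $z$, we have
$$
(g_{z,1}-g_{z+e_2,1})e_1+(g_{z+e_1,2}-g_{z,2})e_2=\nabla^\perp\psi,
$$
where $\psi$ is the periodization of $Q^2\gamma(x_1-z_1)\gamma(x_2-z_2)$.
Apply Lemma~\ref{lem:osc}(ii) to $\psi(\lambda x)/\lambda$. It shows that
the oriented sum of the labels around the square has norm at most $Q^2/M$.
The vector $P(z+e_i)-P(z)-\omega_{z,i}$ is a sum of at most $Q$ such terms.
This proves the first assertion.

For the second, enlarge each half-square $R^\pm$ to the rectangle
$R^\pm+[-\frac12,\frac12]^2$. On this rectangle let $f$ be $\pm\e_R$ times
the distance to its boundary. Extend $f$ by zero and then periodize it.
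The result is $1$-Lipschitz, and $\e_Rf_R\gtrsim4^j$. Put
$$
\bar f(z)=\int_{\R^2}\beta(x_1-z_1)\beta(x_2-z_2)f(x)\,dx .
$$
Since $|\bar f-f|\le2$, we have $\e_R\bar f_R\gtrsim4^j$ for $j\ge j_0$.
Integration by parts shows that the mean of $g_{z,i}\partial_if$ is
$\bar f(z+e_i)-\bar f(z)$. Apply Lemma~\ref{lem:osc}(i) to each edge of the
path defining $P(z)$. This gives
$$
\int\frac{f(\lambda x)}\lambda\,dP(z)(x)
=\big(\bar f(z)-\bar f(0)\big)\int\rho_w+O(Q^4/M).
$$
Hence the norm in question is at least
$\frac12\sum_R\e_R\bar f_R-O(Q^6/M)\gtrsim Q^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Y$ and $L$ be given by Lemma~\ref{lem:linear}. We claim that
$L\gtrsim KJ$. We may assume that $L\le KJ\le Q$, so the maps $T_w$ exist.
Put
$$
V_w=\sum_{i=1}^2\|T_w[\rho_we_i]\|_1 .
$$
By~\eqref{eq:bilip}, $0\le V_w\lesssim L$. For a vertex $w$ that is not a
leaf, recall that $\E_z\omega_{z,i}=[\rho_we_i]$, and put
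$$
\mathcal E_w=\sum_{i=1}^2
\Big(\E_z\|T_w\omega_{z,i}\|_1-\|T_w[\rho_we_i]\|_1\Big)\ge0 .
$$

Consider the $L_1$-valued function $H=T_w\circ P$. By Lemma~\ref{lem:P}
and~\eqref{eq:bilip}, its increment along $(z,z+e_i)$ is within $1/Q$ of
$T_w\omega_{z,i}$. The deficit in the triangle inequality can only grow
when more summands are included. Therefore
$$
\int\Exc(H)\le Q^2\mathcal E_w+O(Q),\qquad\int\Var(H)\lesssim LQ^2,
$$
where $\Exc$ and $\Var$ are applied pointwise on the measure space
underlying $L_1$. For $j_0\le j\le J$, Lemma~\ref{lem:P}
and~\eqref{eq:bilip} also give
$$
Q^2\lesssim\E_\e\Big\|\sum_{R\in\mathcal D_j}\e_RH_R\Big\|_1
\le\int\Big(\sum_{R\in\mathcal D_j}H_R^2\Big)^{1/2}.
$$
Sum over $j$ and apply Lemma~\ref{lem:cuts}. As $J$ is large, we obtain
\begin{equation}\label{eq:gain1}
J\lesssim\mathcal E_w+\frac LK .
\end{equation}

Fix $i\in\{1,2\}$. For the half of the children of the form $v=(w,z,i)$,
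we have $[\rho_ve_i]=\omega_{z,i}$. Over the other half, the vectors
$[\rho_ve_i]$ average to $[\rho_we_i]$. By~\eqref{eq:mono} and convexity,
averaging over all children gives
$$
\E_vV_v\ge\E_v\sum_{i=1}^2\|T_w[\rho_ve_i]\|_1-\frac4M
\ge V_w+\frac{\mathcal E_w}2-\frac4M .
$$
Along a uniformly random branch, the expected sum of the $\mathcal E_w$ is
therefore $O(L)$. Summing~\eqref{eq:gain1} over the $K$ generations gives
$KJ\lesssim L$, as claimed.

The family lies in a grid of side $\exp(O(KJ))$, and
$\log|\Y|\lesssim KQ^2J=K^{27/5}J$. Given $n$, take the largest $J$ with
$2^{5J}J\le c\log n$, where $c>0$ is a small universal constant. Then the
family fits in $\{0,\ldots,n\}^2$ and $KJ\gtrsim\log n$. Also
$\log|\Y|\le(\log n)^6$ once $n$ is large.
\end{proof}

\section{Smaller families via a random walk of directions}

We now prove Theorem~\ref{thm:N}. The size of $\Y$ is governed by the
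number of children of a vertex, so we replace the two-dimensional pattern
above by two systems of stripes. Cuts parallel to the finer stripes could
distinguish them without any growth in stretch. To prevent this, we let the
slope of these stripes perform a random walk along each branch.

Fix a large integer $K$, and put
$$
\delta=K^{-1/2},\qquad k=\lceil K\log^2K\rceil,\qquad M=K^{10}.
$$
In this section $\theta,\sigma$ range over $\{-1,1\}$, and $j$ ranges over
$\{1,\ldots,k\}$. We measure stretch with the following norm on $\R^2$:
$$
\Psi(a,b)=|b|+\frac{B(a,b)}{\log K},\qquad
B(a,b)=\int_\R|a+sb|\,m(s)\,ds,\qquad
m(s)=\frac1{(\delta+|s|)(1+s^2)} .
$$
Since $\int(1+|s|)m(s)\,ds\lesssim\log K$, we have
$\Psi(a,b)\lesssim|a|+|b|$.

\begin{lemma}[One step of the walk]\label{lem:step}
Let $a,b,a_{\theta j},y_{\theta j}$ be real numbers with
$\E_ja_{\theta j}=a+\theta\delta b$ for $\theta=\pm1$. Then
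$$
\E_\theta\,\frac1k\Big(\sum_jy_{\theta j}^2\Big)^{1/2}\lesssim
\E_{\theta,j,\sigma}\Psi(a_{\theta j},b+\sigma y_{\theta j})-\Psi(a,b)
+\frac{|a|+|b|}K .
$$
\end{lemma}

\begin{proof}
We use the identity $\E_\sigma|x+\sigma y|=\max\{|x|,|y|\}$ several times.
Fix $\theta$ and drop it from the subscripts. Put
$$
a'=a+\theta\delta b,\qquad t_j=\min\{|y_j|,|b|\},\qquad
t=(\E_jt_j^2)^{1/2},
$$
and
$$
\Delta_0=\E_\sigma B(a+\sigma\delta b,b)-B(a,b),\qquad
\Delta_1=\E_{j,\sigma}B(a_j,b+\sigma y_j)-B(a',b).
$$
Both differences are nonnegative by convexity. We claim that
\begin{equation}\label{eq:claim}
\delta t\lesssim\Delta_0+\Delta_1+\delta^2|a'| .
\end{equation}
This is trivial if $b=0$. Changing the signs of all the numbers if
necessary, assume that $b>0$, and let $s_0=-a'/b$.

The function $m$ varies by a bounded factor on $[s_0-2\delta,s_0+2\delta]$.
Hence
\begin{equation}\label{eq:D0}
\Delta_0=b\int\big(\delta-|s+a/b|\big)_+\,m(s)\,ds
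\gtrsim\delta^2b\,m(s_0).
\end{equation}
Since $\E_ja_j=a'$, we can write $\Delta_1=\E_j\int d_j(s)m(s)\,ds$, where
$$
d_j(s)=\max\{|a_j+sb|,|sy_j|\}-\operatorname{sign}(s-s_0)(a_j+sb)\ge0 .
$$
When we add the values of $d_j$ at two points symmetric about $s_0$, the
linear terms in $a_j$ cancel. Thus, for $0<r\le|s_0|t_j/(2b)$,
$$
d_j(s_0+r)+d_j(s_0-r)\ge2|s_0||y_j|-2rb\ge|s_0|t_j .
$$
Such an $r$ is at most $|s_0|/2$, so $m(s_0\pm r)\gtrsim m(s_0)$.
Integrating over $r$ and averaging over $j$ gives
\begin{equation}\label{eq:D1}
\Delta_1\gtrsim\frac{s_0^2\,m(s_0)\,t^2}b .
\end{equation}

There are three cases. If $|s_0|\le\delta$, then~\eqref{eq:D0} gives
$\Delta_0\gtrsim\delta b\ge\delta t$. If $\delta<|s_0|\le1$, then
$\sqrt{\Delta_0\Delta_1}\gtrsim\delta|s_0|m(s_0)t\gtrsim\delta t$. If
$|s_0|>1$, then~\eqref{eq:D1} gives $\Delta_1\gtrsim t^2/|a'|$, and
$\delta t\le t^2/|a'|+\delta^2|a'|$. This proves~\eqref{eq:claim}.

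Since $\delta\sqrt k\ge\log K$, we conclude that
$$
\frac1k\Big(\sum_jy_j^2\Big)^{1/2}
\le\E_j(|y_j|-|b|)_++\frac t{\sqrt k}
\lesssim\E_{j,\sigma}|b+\sigma y_j|-|b|
+\frac{\Delta_0+\Delta_1}{\log K}+\frac{|a'|}K .
$$
Averaging over $\theta$ proves the lemma.
\end{proof}

We next build vectors in $\M$ that almost obey the recursion in
Lemma~\ref{lem:step}, but whose norms stay bounded on average. Each vertex
$w$ carries a weight $\rho_w$ and a slope $\phi_w$. The root has weight
$\rho_\emptyset$ and slope $0$. A vertex $w$ of depth less than $K$ has
$4k$ children $v=(w,\theta,j,\sigma)$. Let $g_j$ be the $k$-periodization
of $k\beta(\cdot-j)$. It has mean $1$, and $\E_jg_j\equiv1$. With
$\lambda=\lambda_w=M^{4|w|+2}$ and $\Lambda=M^2\lambda$, set
$$
\phi_v=\phi_w+\theta\delta,\qquad
\zeta_\theta(x)=\Lambda(x_2-\phi_vx_1),
$$
$$
\rho_{w,j}(x)=\rho_w(x)\,g_j(\lambda x_1),\qquad
\rho_v=\rho_{w,j}\,(1+\sigma\cos\zeta_\theta).
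$$
All slopes are at most $\sqrt K$ in absolute value. The function
$g_j(\lambda x_1)(1+\sigma\cos\zeta_\theta)$ has average $1$ over every
translate of the rectangle $[0,k/\lambda]\times[0,2\pi/\Lambda]$. The
product rule and Lemma~\ref{lem:osc}(i) therefore give, by induction,
\begin{equation}\label{eq:weights2}
\|\nabla\rho_w\|_1\le\frac\lambda M,\qquad
\|\nabla\rho_{w,j}\|_1\le\frac\Lambda M,\qquad
\Big|\int\rho_w-1\Big|\le\frac{4k^2|w|}M\le\frac12 .
\end{equation}
So Lemma~\ref{lem:linear} applies with $D=8k+2$.

For every vertex define
$$
a_w=[\rho_w(e_1+\phi_we_2)],\qquad b_w=[\rho_we_2].
$$
For a fixed $w$ that is not a leaf, define also
$$
a_{\theta j}=\big[\rho_{w,j}\big(e_1+(\phi_w+\theta\delta)e_2\big)\big],
\qquad y_{\theta j}=[\rho_{w,j}\cos\zeta_\theta\,e_2].
$$
With $v=(w,\theta,j,\sigma)$, we have $a_{\theta j}=\E_\sigma a_v$ and
$y_{\theta j}=\E_\sigma\sigma b_v$. Thus these vectors lie in $U_w$, with
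$|a_{\theta j}|_w\le1+\sqrt K$ and $|y_{\theta j}|_w\le1$. They satisfy the
exact identity
\begin{equation}\label{eq:mean}
\E_ja_{\theta j}=a_w+\theta\delta b_w .
\end{equation}

\begin{lemma}\label{lem:stripes}
For every child $v=(w,\theta,j,\sigma)$,
\begin{equation}\label{eq:approx}
\|a_v-a_{\theta j}\|_\tau\le\frac1M,\qquad
\|b_v-b_w-\sigma y_{\theta j}\|_\tau\le\frac kM .
\end{equation}
Moreover, for each $\theta$ and all signs $\e_1,\ldots,\e_k$,
\begin{equation}\label{eq:sep}
\Big\|\frac1k\sum_j\e_jy_{\theta j}\Big\|_\tau\gtrsim\frac1{1+|\phi_w|}.
\end{equation}
\end{lemma}

\begin{proof}
We have
$a_v-a_{\theta j}=\sigma[\rho_{w,j}\nabla^\perp(\Lambda^{-1}\sin\zeta_\theta)]$.
We also have $b_v-b_w-\sigma y_{\theta j}=[\rho_w\nabla^\perp\psi]$, where
$$
\psi(x)=\frac1\lambda\int_0^{\lambda x_1}(1-g_j),\qquad
\|\psi\|_\infty\le\frac k\lambda .
$$
So~\eqref{eq:approx} follows from Lemma~\ref{lem:osc}(ii)
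and~\eqref{eq:weights2}.

Let $\chi=\frac1k\sum_j\e_jg_j$. This is the periodic piecewise linear
interpolation of the signs. Hence $|\chi|\le1$, $|\chi'|\le2$, and $\chi^2$
has mean at least $1/3$. The function
$f(x)=\Lambda^{-1}\chi(\lambda x_1)\sin\zeta_\theta(x)$ has Lipschitz
constant at most $3+|\phi_w|$. Its integral against the measure
in~\eqref{eq:sep} is
$$
\int\rho_w(x)\,\chi(\lambda x_1)^2\cos^2\zeta_\theta(x)\,dx
\ge\frac16\int\rho_w-\frac{2k}M\ge\frac1{13},
$$
by Lemma~\ref{lem:osc}(i) with the same rectangle as above.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:N}]
Let $\Y$ and $L$ be given by Lemma~\ref{lem:linear}. We claim that
$L\gtrsim K$. We may assume that $L\le K$, so the maps $T_w$ exist. Put
$$
V_w=\int\Psi(T_wa_w,T_wb_w)
=\|T_wb_w\|_1+\frac1{\log K}\int_\R\|T_w(a_w+sb_w)\|_1\,m(s)\,ds .
$$
By~\eqref{eq:bilip},
\begin{equation}\label{eq:Vbound}
0\le V_w\lesssim\|T_wa_w\|_1+\|T_wb_w\|_1\lesssim L(1+|\phi_w|).
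\end{equation}

Let $v=(w,\theta,j,\sigma)$. The quantity $V_v$ is a positive combination
of the norms $\|T_vu\|_1$ with $u=b_v$ or $u=a_v+sb_v$. These vectors lie
in $U_w\cap U_v$, and both $|a_v+sb_v|_w$ and $|a_v+sb_v|_v$ are at most
$1+\sqrt K+|s|$. We may therefore apply~\eqref{eq:mono}, followed
by~\eqref{eq:approx} and~\eqref{eq:bilip}, to get
$$
V_v\ge\int\Psi(T_wa_v,T_wb_v)-O(1/K)
\ge\int\Psi\big(T_wa_{\theta j},\,T_wb_w+\sigma T_wy_{\theta j}\big)-O(1/K).
$$
On the other hand,~\eqref{eq:sep} and~\eqref{eq:bilip} give
$$
\int\frac1k\Big(\sum_j(T_wy_{\theta j})^2\Big)^{1/2}
\ge\E_\e\Big\|\frac1k\sum_j\e_jT_wy_{\theta j}\Big\|_1
\gtrsim\frac1{1+|\phi_w|}.
$$
By~\eqref{eq:mean}, Lemma~\ref{lem:step} applies pointwise to the images of
$a_w,b_w,a_{\theta j},y_{\theta j}$ under $T_w$. Integrate it and use the
last three displays. For universal constants $c,C>0$, the average over the
children of $w$ satisfies
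\begin{equation}\label{eq:gain2}
\E_vV_v\ge V_w+\frac c{1+|\phi_w|}-\frac{CL(1+|\phi_w|)}K .
\end{equation}

Along a uniformly random branch, the slopes form a simple random walk with
$K$ steps of size $K^{-1/2}$. At every depth we thus have
$\E|\phi_w|\le1$, and $\E(1+|\phi_w|)^{-1}\ge1/2$ by Jensen's inequality.
Sum~\eqref{eq:gain2} along the branch, take expectations, and
use~\eqref{eq:Vbound} at the leaf. The result is $cK/2-2CL\lesssim L$,
which proves the claim.

The family lies in a grid of side $\exp(O(K\log K))$, and
$$
\log|\Y|\lesssim Kk\log K\lesssim K^2\log^3K .
$$
Given $n$ and $N$, let $K$ be the integer part of a small constant times
the minimum in Theorem~\ref{thm:N}. Then $\Y$ fits in $\{0,\ldots,n\}^2$
and has at most $N$ members.
\end{proof}

\section{Discussion and open problems}

\begin{enumerate}
\item The largest $L_1$ distortion of $N$ finitely supported measures in
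the plane lies between $(\log N)^{1/2-o(1)}$ and $O(\log N)$. We have not
closed this gap. Every $N$-point subset of $L_1$ embeds into Hilbert space
with distortion $(\log N)^{1/2+o(1)}$~\cite{ALN}. If the same holds for
planar Earthmover, then the exponent in Theorem~\ref{thm:N} is optimal.

\item For which $\alpha$ do $\exp((\log n)^\alpha)$ measures on the grid
suffice to force distortion $\Omega(\log n)$? We did not optimize the
exponent in Theorem~\ref{thm:main}. Theorem~\ref{thm:N} reaches every
$\alpha>2$, but only with distortion $\Omega(\log n/\log\log n)$.

\item The factor $(\log\log N)^{3/2}$ has two sources. The integral of $m$
contributes $\log\log N$, and the mesh of the coefficients in
Lemma~\ref{lem:linear} contributes $\sqrt{\log\log N}$. We do not know
whether either loss is necessary.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{ALN} S.~Arora, J.~R. Lee, and A.~Naor.
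Euclidean distortion and the sparsest cut.
{\em J. Amer. Math. Soc.}, 21:1--21, 2008.

\bibitem{Bou} J.~Bourgain.
On Lipschitz embedding of finite metric spaces in Hilbert space.
{\em Israel J. Math.}, 52:46--52, 1985.

\bibitem{Cha} M.~S. Charikar.
Similarity estimation techniques from rounding algorithms.
In {\em STOC}, pages 380--388, 2002.

\bibitem{CK} J.~Cheeger and B.~Kleiner.
Metric differentiation, monotonicity and maps to $L^1$.
{\em Invent. Math.}, 182:335--370, 2010.

\bibitem{CFM} S.~Conti, D.~Faraco, and F.~Maggi.
A new approach to counterexamples to $L^1$ estimates: Korn's inequality,
geometric rigidity, and regularity for gradients of separately convex
functions.
{\em Arch. Ration. Mech. Anal.}, 175:287--300, 2005.

\bibitem{GO} C.~Gartland and M.~Ostrovskii.
Lower estimates for $L_1$-distortion of transportation cost spaces.
arXiv:2602.14852, 2026.

\bibitem{GORY} C.~Gartland, M.~Ostrovskii, Y.~Rabani, and R.~Young.
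$L_1$-distortion of Earth Mover Distances and transportation cost spaces
on high dimensional grids.
arXiv:2602.19434, 2026.

\bibitem{GNS} O.~Giladi, A.~Naor, and G.~Schechtman.
Bourgain's discretization theorem.
{\em Ann. Fac. Sci. Toulouse Math.}, 21:817--837, 2012.

\bibitem{IT} P.~Indyk and N.~Thaper.
Fast image retrieval via embeddings.
In {\em 3rd International Workshop on Statistical and Computational
Theories of Vision}, 2003.

\bibitem{JLM} A.~Jaffe, J.~R. Lee, and M.~Moharrami.
On the optimality of gluing over scales.
arXiv:0910.0277, 2009.

\bibitem{JMS} W.~B. Johnson, B.~Maurey, and G.~Schechtman.
Non-linear factorization of linear operators.
{\em Bull. Lond. Math. Soc.}, 41:663--668, 2009.

\bibitem{KN} S.~Khot and A.~Naor.
Nonembeddability theorems via Fourier analysis.
{\em Math. Ann.}, 334:821--852, 2006.

\bibitem{Kis} S.~V. Kislyakov.
Sobolev imbedding operators and the nonisomorphism of certain Banach spaces.
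{\em Funct. Anal. Appl.}, 9:290--294, 1975.

\bibitem{LR} J.~R. Lee and P.~Raghavendra.
Coarse differentiation and multi-flows in planar graphs.
{\em Discrete Comput. Geom.}, 43:346--362, 2010.

\bibitem{LS} J.~R. Lee and A.~Sidiropoulos.
Near-optimal distortion bounds for embedding doubling spaces into $L_1$.
In {\em STOC}, 2011.

\bibitem{NS} A.~Naor and G.~Schechtman.
Planar Earthmover is not in $L_1$.
{\em SIAM J. Comput.}, 37:804--826, 2007. arXiv:cs/0509074.

\bibitem{NR} I.~Newman and Y.~Rabinovich.
A lower bound on the distortion of embedding planar metrics into Euclidean
space.
{\em Discrete Comput. Geom.}, 29:77--81, 2003.

\bibitem{RTG} Y.~Rubner, C.~Tomasi, and L.~J. Guibas.
The earth mover's distance as a metric for image retrieval.
{\em Int. J. Comput. Vis.}, 40:99--121, 2000.

\bibitem{Vil} C.~Villani.
{\em Topics in Optimal Transportation}.
American Mathematical Society, 2003.

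\end{thebibliography}

\end{document}
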